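\documentclass[10pt,a4paper]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\riem}{\operatorname{riem}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hs}{{\ast}}

\begin{document}
\title{Half-Spinors and the Chiral Spectral Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Pf\"affle and Stephan computed the first three Seeley-deWitt coefficients for Dirac operators of Chamseddine-Connes type with arbitrary torsion and a chirally asymmetric twist bundle.
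We give a short derivation in the same generality.
On each half-spinor bundle the torsion reduces to one vector field, and the curvature calculation reduces to one $3\times3$ matrix.
We confirm their formulas for $a_0$ and $a_2$.
Two terms of their formula for $a_4$ have to be corrected, as explicit examples show: the Holst term does not couple to the scalar curvature, and the Yang-Mills term has a different coefficient.
\end{abstract}

\section{Introduction}
The spectral action of Chamseddine and Connes \cite{CC} obtains the Lagrangian of gravity, gauge fields and Higgs fields from the spectrum of a Dirac operator $D_\Phi$.
This operator acts on spinors with coefficients in a Hermitian bundle $\HH$ over a closed $4$-manifold.
At high energies the action is determined by the three Seeley-deWitt coefficients $a_0$, $a_2$ and $a_4$.
\medskip

\noindent
In \cite{PS} Pf\"affle and Stephan admit an orthogonal connection with arbitrary torsion and a graded bundle $\HH$ whose two summands may differ in rank.
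Their main result, \cite[Prop.~3.9]{PS}, gives these coefficients for $D_\Phi^*D_\Phi$ projected to the physical subbundle.
Its proof computes the full curvature tensor of a connection with torsion, splits it into six components, rewrites the Euler and Pontryagin integrands accordingly, and takes traces of a squared potential with dozens of terms.
\medskip

\noindent
We avoid these steps by treating one half-spinor bundle at a time.
There the torsion acts as a single vector field, and its contribution to the potential is a scalar.
By Chern-Weil theory only three of the six components of the spinor curvature are needed.
They form a real $3\times 3$ matrix.
Its trace cancels the square of the scalar potential, its skew part gives the kinetic term of the torsion, and its remaining part does not depend on the torsion.
Beyond Cartan's description of orthogonal connections we use only Gilkey's formula, the classical Lichnerowicz formula and Chern-Weil theory.
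No result of \cite{PS} is assumed.
\medskip

\noindent
The outcome is Proposition~\ref{prop_main}, which has the same hypotheses as \cite[Prop.~3.9]{PS}.
It cannot have literally the same conclusion, because \emph{the formula for $a_4$ stated there is false}.
We recover $a_0$ and $a_2$, and in $a_4$ the Weyl term, the kinetic terms of the torsion and all Higgs terms.
The three topological terms agree up to normalisation.
The product of scalar curvature and Holst term has to be replaced by a mixed kinetic term, and the Yang-Mills coefficient changes.
Remark~\ref{rem_compare} gives the details.\footnote{All references to \cite{PS} are to its arXiv version.}
\medskip

\noindent
For totally anti-symmetric torsion, $a_4$ was computed in \cite{Obukhov}, \cite{HPS} and \cite{ILV}, among others.
The shortest earlier treatment we know is that of Iochum, Levy and Vassilevich \cite{ILV}, who have no vectorial torsion, Higgs field or chiral projection.
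They write the torsion as an axial vector, as we do, and then use the full spinor curvature and a Bochner identity.
For such torsion the chiral part of $a_4$ is known to be topological \cite{Obukhov,OMBH}.
The splitting of our $3\times3$ matrix is the spinor form of a curvature decomposition known for skew torsion \cite{Ferreira} and in Weyl geometry \cite{PPS}.
Trading half of a curvature for a characteristic number is the familiar instanton argument \cite{AHS}, and \cite{PS} uses the Euler characteristic for a similar purpose.
Our contribution is to combine these ideas so that both types of torsion and the chiral projection are handled at once.
\medskip

\noindent
Appendix~\ref{app_curv} contains the one curvature calculation with torsion that the proof needs.
Appendix~\ref{app_ex} tests the two corrections against explicit spectra and is not part of the proof.

\section{Dirac Operators on Half-Spinors}
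\subsection{Conventions and Definitions}
Throughout, $M$ is a closed $4$-dimensional Riemannian spin manifold with volume form $\omega$ and spinor bundle $\Sigma M$.
We identify vectors with $1$-forms.
Calculations at a point use a positively oriented orthonormal frame $e_1,\ldots,e_4$ which is synchronous there for the Levi-Civita connection $\nabla^g$.
The Clifford relation is $YZ+ZY=-2\langle Y,Z\rangle$, and for distinct indices $e_{i_1}\wedge\ldots\wedge e_{i_k}$ acts as $e_{i_1}\cdots e_{i_k}$.
\medskip

\noindent
As in \cite{PS}, scalar products of tensors and forms are sums over \emph{all} tuples of indices.
We write $\riem_{ijkl}=\langle([\nabla_i,\nabla_j]-\nabla_{[e_i,e_j]})e_k,e_l\rangle$, so that the scalar curvature is $\sum\riem_{ijji}$.
The Riemann, Ricci, scalar and Weyl curvatures of $\nabla^g$ are $\riem^g$, $\ric^g$, $R^g$ and $C^g$.
The Hodge operator is the usual one, with $\hs(e_1\wedge e_2)=e_3\wedge e_4$, and $\delta=-\hs d\hs$.
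For a $2$-form $K$ with scalar or endomorphism values we put
\[
KK=\sum_{i,j}K_{ij}K_{ij},\qquad \hs KK=\sum_{i,j}(\hs K)_{ij}K_{ij},
\qquad\mbox{so that}\quad (\hs KK)\,\omega=2\,K\wedge K .
\]

\noindent
Let $\nabla$ be any orthogonal connection on $TM$.
By Cartan's decomposition (\cite{Cartan}, \cite[Thm.~3.1]{TV}) the tensor $A_{ijk}=\langle(\nabla_i-\nabla^g_i)e_j,e_k\rangle$ has the form
\[
A_{ijk}=\delta_{ij}V_k-\delta_{ik}V_j+T_{ijk}+S_{ijk},
\]
where $V$ is a vector field, $T$ is a $3$-form, and $S$ has vanishing traces and vanishing totally anti-symmetric part.
On spinors $\nabla$ induces the connection $\nabla^g_i+\frac14\sum_{j,k} A_{ijk}e_je_k$, with curvature $\frac12\sum_{k<l}\riem_{ijkl}e_ke_l$, see \cite[Chap.~II.4]{LM}.
Let $\widetilde\nabla$ be the orthogonal connection with $(3V,3T,0)$ in place of $(V,T,S)$, and set
\begin{equation}\label{eq_RC}
\widetilde R=R^g+18\dv V-54|V|^2-9\|T\|^2,\qquad
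\widetilde C_H=18\big(dT-\langle T,\hs V\rangle\,\omega\big).
\end{equation}
These are the scalar curvature and the Holst term of $\widetilde\nabla$ which appear in \cite{PS}.
This interpretation is reproved in Remark~\ref{rem_holst}.
\medskip

\noindent
Let $\HH\to M$ be a Hermitian bundle with a Hermitian connection $\nabla^\HH$ of curvature $\Omega^\HH$.
Let $\gamma$ be a parallel selfadjoint involution of $\HH$ with eigenbundles $\HH^\pm$, and let $\Phi$ be any field of selfadjoint endomorphisms of $\HH$.
Connections on $\Sigma M$ are extended to $\Sigma M\otimes\HH$ by means of $\nabla^\HH$ and keep their names.
We omit the tensor sign between endomorphisms of the two factors and define
\[
D_\HH=\sum_i e_i\nabla_i,\qquad D_\Phi=D_\HH+\omega\Phi,\qquad P=\tfrac12(1+\omega\gamma).
\]
For $D^g=\sum e_i\nabla^g_i$ we have $D_\HH-D^g=\frac14\sum A_{ijk}e_ie_je_k$.
The terms with three distinct indices add up to $\frac32T$ and the others to $-\frac12\sum A_{iik}e_k=-\frac32V$.
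Hence
\begin{equation}\label{eq_D}
D_\HH=D^g+\tfrac32T-\tfrac32V,\qquad D_\HH^*=D^g+\tfrac32T+\tfrac32V .
\end{equation}
If $\Omega^g$ is the curvature of $\nabla^g$ on $\Sigma M$ and $\Delta^g=(\nabla^g)^*\nabla^g$, the classical Lichnerowicz formula \cite[Chap.~II.8]{LM} states
\begin{equation}\label{eq_classical}
\sum_{i<j}e_ie_j\,\Omega^g_{ij}=\tfrac14R^g,\qquad
(D^g)^2=\Delta^g+\tfrac14R^g+\sum_{i<j}e_ie_j\,\Omega^\HH_{ij}.
\end{equation}

\subsection{Torsion as a Vector Field}
For $\sigma=\pm1$ let $\Sigma^\sigma\subset\Sigma M$ be the subbundle of rank two on which $\omega=\sigma$.
Let $(a,b,c)$ run through the cyclic permutations of $(1,2,3)$.
On $\Sigma^\sigma$ the endomorphisms $\tau_a=e_be_c$ are tracefree, and
\[
\tau_a^2=-1,\qquad \tau_a\tau_b=-\tau_b\tau_a=\tau_c,\qquad e_4e_a=e_be_c\,\omega=\sigma\tau_a .
\]
To a $2$-form $K$ we assign the three components $K_a=K_{bc}+\sigma K_{4a}$.
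Then
\begin{equation}\label{eq_two_forms}
\sum_{i<j}e_ie_jK_{ij}=\sum_a\tau_aK_a\quad\mbox{on }\Sigma^\sigma,
\qquad\qquad 2\sum_aK_a^2=KK-\sigma\,\hs KK .
\end{equation}

\noindent
Write $T=\hs W$ with a vector field $W$, and put
\[
X_\sigma=\tfrac32(V+\sigma W),\qquad \rho_\sigma=R^g+12\dv X_\sigma-24|X_\sigma|^2 .
\]
In the Clifford algebra $T=-W\omega$ and $e_i\lrcorner T=(e_i\wedge W)\omega$.
Since $\widetilde\nabla_i=\nabla^g_i+\frac32(e_i\wedge V+e_i\lrcorner T)$, it follows that
\begin{equation}\label{eq_half}
D_\HH=D^g-X_\sigma,\qquad \widetilde\nabla_i=\nabla^g_i+e_i\wedge X_\sigma
\qquad\mbox{on sections of }\Sigma^\sigma\otimes\HH .
\end{equation}
From $dT=(\dv W)\,\omega$, $\|T\|^2=6|W|^2$ and $\langle T,\hs V\rangle=6\langle W,V\rangle$ we also get
\begin{equation}\label{eq_rho}
\rho_\sigma\,\omega=\widetilde R\,\omega+\sigma\,\widetilde C_H .
\end{equation}
In this notation the Lichnerowicz formulas of \cite{AF}, \cite{PSHolst} and \cite{PS} take the following form in dimension four.

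\begin{lemma}\label{lem_lich}
Let $\widetilde\Delta=\widetilde\nabla^*\widetilde\nabla$ and $\Phi_i=[\nabla^\HH_i,\Phi]+3V_i\Phi$.
Then $D_\Phi^*D_\Phi=\widetilde\Delta+\frac16R^g+Q$, where on $\Sigma^\sigma\otimes\HH$
\begin{equation}\label{eq_Q}
Q=\tfrac1{12}\rho_\sigma+\Phi^2+\sum_a\tau_a\Omega^\HH_a+N,\qquad N=\sum_ie_i\,\omega\,\Phi_i .
\end{equation}
\end{lemma}
\begin{proof}
Put $X=X_\sigma$ and $B_i=e_i\wedge X=\frac12(e_iX-Xe_i)$.
One has $\sum e_i\nabla^g_iX=dX-\dv X$, $\sum\nabla^g_iB_i=dX$ and $\sum B_i^2=-3|X|^2$.
The operator $D_\HH$ interchanges the two chiralities, and $X$ is skew-adjoint.
So on $\Sigma^\sigma\otimes\HH$ equation \eqref{eq_half} gives
\begin{align*}
D_\HH^*D_\HH=(D^g+X)(D^g-X)&=(D^g)^2-2\sum B_i\nabla^g_i-dX+\dv X+|X|^2,\\
\widetilde\Delta=-\sum(\nabla^g_i+B_i)^2&=\Delta^g-2\sum B_i\nabla^g_i-dX+3|X|^2 .
\end{align*}
By \eqref{eq_classical} and \eqref{eq_two_forms} the difference is $\frac16R^g+\frac1{12}\rho_\sigma+\sum\tau_a\Omega^\HH_a$.
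The other terms of $D_\Phi^*D_\Phi$ are $\Phi^2$ and
$D_\HH^*\omega\Phi+\omega\Phi D_\HH=(D_\HH^*\Phi-\Phi D_\HH)\,\omega$, which equals $N$ by \eqref{eq_D}.
\end{proof}

\subsection{Heat Coefficients}
We quote Gilkey's formula in the form in which it will be applied.

\begin{thm}[{\cite[Thm.~4.1.6]{Gilkey}}]\label{thm_gilkey}
Consider a Hermitian bundle over $M$ with a Hermitian connection of curvature $\overline\Omega$ and connection Laplacian $\Delta$.
Let $H=\Delta+\frac16R^g+Q$ with a selfadjoint endomorphism field $Q$, and let $P$ be a parallel projection.
Then $\Tr(Pe^{-tH})\sim\sum_{\ell\ge0}t^{\ell-2}a_{2\ell}$ as $t\searrow0$, with
\begin{align*}
16\pi^2a_0&=\int_M\tr(P)\,dx,\qquad\qquad 16\pi^2a_2=-\int_M\tr(PQ)\,dx,\\
16\pi^2a_4&=\int_M\tr\Big(P\Big[\tfrac12Q^2+\tfrac1{12}\overline\Omega\,\overline\Omega
+\tfrac1{180}\big(\|\riem^g\|^2-\|\ric^g\|^2\big)\Big]\Big)\,dx .
\end{align*}
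\end{thm}

\noindent
Gilkey's potential is $E=-\frac16R^g-Q$.
His terms with second derivatives of $E$ and $R^g$ integrate to zero because $P$ is parallel.

\section{The Spectral Action with a Chiral Projection}
The projection $P=\frac12(1+\omega\gamma)$ has the image $\bigoplus_\sigma\Sigma^\sigma\otimes\HH^\sigma$ and is parallel for $\widetilde\nabla$.
For $H^+=PD_\Phi^*D_\Phi$ we denote by $a_{2\ell}(H^+)$ the coefficients of $\Tr(P\exp(-tD_\Phi^*D_\Phi))$.
These are the quantities computed in \cite{PS}.
Whenever $P$ commutes with $D_\Phi^*D_\Phi$ they are the Seeley-deWitt coefficients of the restriction to the image of $P$.
By \eqref{eq_Q} this happens, for example, if $\gamma\Phi=-\Phi\gamma$.
The calculation needs no such assumption.

\subsection{The Gravitational Part}
Let $\Omega$ be the curvature of $\widetilde\nabla$ on $\Sigma^\sigma$; its components lie in the real span of the $\tau_a$.
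For untwisted half-spinors and $\Phi=0$ we have $Q=\frac1{12}\rho_\sigma$, so the fourth coefficient is
\[
G_\sigma=\frac1{16\pi^2}\int_M\Big(\tfrac1{144}\rho_\sigma^2+\tfrac1{12}\tr_{\Sigma^\sigma}(\Omega\Omega)
+\tfrac1{90}\big(\|\riem^g\|^2-\|\ric^g\|^2\big)\Big)\,dx .
\]
We use the classical formulas for the Euler characteristic, the Pontryagin number (three times the signature) and the Weyl tensor, see \cite[Chaps.~1 and 6]{Besse}.
In our norms they read
\begin{equation}\label{eq_top}
\begin{aligned}
32\pi^2\chi(M)&=\int_M\mathcal G\,dx,& \mathcal G&=\|\riem^g\|^2-4\|\ric^g\|^2+(R^g)^2,\\
16\pi^2p_1(M)&=\int_M\langle\hs\riem^g,\riem^g\rangle\,dx,\;\;&\|C^g\|^2&=\|\riem^g\|^2-2\|\ric^g\|^2+\tfrac13(R^g)^2 .
\end{aligned}
\end{equation}
By the pair symmetry of $\riem^g$ it does not matter on which pair of indices $\hs$ acts here.

\begin{prop}\label{prop_grav}
For $\sigma=\pm1$ one has
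\[
G_\sigma=\tfrac{11}{360}\,\chi(M)+\tfrac{\sigma}{48}\,p_1(M)-\tfrac1{640\pi^2}\int_M\|C^g\|^2dx-\tfrac1{48\pi^2}\int_M\|dX_\sigma\|^2dx .
\]
\end{prop}
\begin{proof}
Put $f=dX_\sigma$.
By Lemma~\ref{lem_curv} the function
\[
\tfrac1{12}\rho_\sigma^2+\tr_{\Sigma^\sigma}(\Omega\Omega-\sigma\,\hs\Omega\Omega)+4\,(ff-\sigma\,\hs ff)
\]
does not depend on $X_\sigma$.
Neither does $\int_M\tr_{\Sigma^\sigma}(\Omega\wedge\Omega)$, by Chern-Weil theory, and $\int_Mf\wedge f=0$ by Stokes' theorem.
Hence $G_\sigma+\frac1{48\pi^2}\int_M\|f\|^2dx$ is independent of $X_\sigma$, and it suffices to treat $X_\sigma=0$.

In that case $\Omega_{ij}$ is Clifford multiplication by the $2$-form $\frac12\riem^g(e_i,e_j,\cdot,\cdot)$, and \eqref{eq_two_forms} gives
\[
\tr_{\Sigma^\sigma}(\Omega\Omega)=-\tfrac14\|\riem^g\|^2+\tfrac\sigma4\langle\hs\riem^g,\riem^g\rangle .
\]
The integrand of $G_\sigma$ is therefore the sum of $\frac\sigma{48}\langle\hs\riem^g,\riem^g\rangle$ and
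\[
\tfrac1{720}\big(5(R^g)^2-8\|\ric^g\|^2-7\|\riem^g\|^2\big)=\tfrac1{720}\big(11\,\mathcal G-18\,\|C^g\|^2\big).
\]
Now apply \eqref{eq_top}.
\end{proof}

\subsection{The Full Lagrangian}
We abbreviate $[\nabla^\HH,\Phi]^2=\sum_i[\nabla^\HH_i,\Phi]^2$.

\begin{prop}\label{prop_main}
For every orthogonal connection $\nabla$ and all $(\HH,\nabla^\HH,\gamma,\Phi)$ as above, the coefficients of $H^+=PD_\Phi^*D_\Phi$ are
\begin{align*}
a_0(H^+)&=\tfrac1{8\pi^2}\rk(\HH)\vol(M),\\
a_2(H^+)&=-\tfrac1{96\pi^2}\int_M\big(\rk(\HH)\,\widetilde R\,\omega+\tr_\HH(\gamma)\,\widetilde C_H\big)
-\tfrac1{8\pi^2}\int_M\tr_\HH(\Phi^2)\,dx,\\
a_4(H^+)&=\tfrac{11\rk(\HH)}{360}\,\chi(M)+\tfrac{\tr_\HH(\gamma)}{48}\,p_1(M)
-\tfrac{\rk(\HH)}{640\pi^2}\int_M\|C^g\|^2dx\\
&\quad-\tfrac{3\rk(\HH)}{64\pi^2}\int_M\big(\|\delta T\|^2+\|dV\|^2\big)\,dx
-\tfrac{3\tr_\HH(\gamma)}{32\pi^2}\int_M\langle\hs\delta T,dV\rangle\,dx\\
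&\quad+\tfrac1{16\pi^2}\int_M\tr_\HH\Big([\nabla^\HH,\Phi]^2+\Phi^4+\tfrac16\big(R^g-9\|T\|^2\big)\Phi^2\Big)\,dx\\
&\quad+\tfrac1{96\pi^2}\int_M\tr_\HH(\Phi^2\gamma)\,\widetilde C_H\\
&\quad-\tfrac1{48\pi^2}\int_M\tr_\HH(\Omega^\HH\Omega^\HH)\,dx
+\tfrac1{32\pi^2}\int_M\tr_\HH(\hs\Omega^\HH\Omega^\HH\gamma)\,dx .
\end{align*}
\end{prop}
\begin{proof}
We insert Lemma~\ref{lem_lich} into Theorem~\ref{thm_gilkey}, with $\overline\Omega=\Omega+\Omega^\HH$.
For an endomorphism $L$ of $\HH$ put $\tr_\sigma(L)=\frac12\tr_\HH(L+\sigma\gamma L)$, so that
\begin{equation}\label{eq_sum}
\sum_\sigma\tr_\sigma(L)=\tr_\HH(L),\qquad\sum_\sigma\sigma\tr_\sigma(L)=\tr_\HH(L\gamma).
\end{equation}
To evaluate a trace against $P$ we take the diagonal block on $\Sigma^\sigma\otimes\HH$, trace over $\Sigma^\sigma$, apply $\tr_\sigma$ and sum over $\sigma$.
The $\tau_a$ are tracefree and $N$ has no diagonal block, so
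\[
\tr(P)=2\rk(\HH),\qquad \tr(PQ)=2\sum_\sigma\tr_\sigma\big(\tfrac1{12}\rho_\sigma+\Phi^2\big).
\]
With \eqref{eq_rho} and \eqref{eq_sum} this gives $a_0$ and $a_2$.
\medskip

\noindent
In the diagonal block of $Q^2$ the term $N$ enters only through $N^2=-\sum e_ie_j\Phi_i\Phi_j$.
The traces over $\Sigma^\sigma$ are thus
\begin{align*}
\tr_{\Sigma^\sigma}\big(\tfrac12Q^2\big)&=\big(\tfrac1{12}\rho_\sigma+\Phi^2\big)^2-\sum_a(\Omega^\HH_a)^2+\sum_i\Phi_i^2,\\
\tr_{\Sigma^\sigma}\big(\tfrac1{12}\overline\Omega\,\overline\Omega\big)&=\tfrac1{12}\tr_{\Sigma^\sigma}(\Omega\Omega)+\tfrac16\Omega^\HH\Omega^\HH .
\end{align*}
Applying \eqref{eq_two_forms} to $\Omega^\HH$ we obtain
\begin{align*}
a_4(H^+)=\sum_\sigma\rk(\HH^\sigma)\,G_\sigma
&+\tfrac1{16\pi^2}\sum_\sigma\int_M\tr_\sigma\Big(\sum_i\Phi_i^2+\Phi^4+\tfrac16\rho_\sigma\Phi^2\Big)\,dx\\
&+\tfrac1{16\pi^2}\sum_\sigma\int_M\tr_\sigma\Big(-\tfrac13\Omega^\HH\Omega^\HH+\tfrac\sigma2\,\hs\Omega^\HH\Omega^\HH\Big)\,dx .
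\end{align*}
We evaluate the three sums by \eqref{eq_sum}.
Since $dX_\sigma=\frac32(dV+\sigma\,\hs\delta T)$, Proposition~\ref{prop_grav} turns the first sum into the first two lines of the claim.
The third sum is its last line.
In the second sum we expand $\Phi_i^2$ and integrate the cross term $3\,\partial_V\tr_\HH(\Phi^2)$ by parts:
\[
\int_M\sum_i\tr_\HH(\Phi_i^2)\,dx=\int_M\tr_\HH\Big([\nabla^\HH,\Phi]^2+\big(9|V|^2-3\dv V\big)\Phi^2\Big)\,dx .
\]
The two remaining lines now follow from \eqref{eq_rho} and $\frac16\widetilde R+9|V|^2-3\dv V=\frac16(R^g-9\|T\|^2)$.
\end{proof}

\begin{rem}\label{rem_compare}
Proposition~\ref{prop_main} differs from \cite[Prop.~3.9]{PS} in the following terms of $a_4$ and in no others.
\smallskip

\noindent
a) In place of the term with $\langle\hs\delta T,dV\rangle$, \cite{PS} has $\frac{\tr_\HH(\gamma)}{1152\pi^2}\int_M\widetilde R\,\widetilde C_H$.
Example~\ref{ex_torsion} rules this out.
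The discrepancy arises in the proof of \cite[Prop.~3.3]{PS}, where $\tr_\Sigma(\Omega\Omega\,\omega)$ is treated as a Pontryagin density.
In that trace the Hodge operator acts on the endomorphism indices of the curvature, whereas in the Chern-Weil form it acts on the form indices.
With torsion the two pairs cannot be interchanged.
\smallskip

\noindent
b) The Yang-Mills coefficient in \cite{PS} is $\frac5{192\pi^2}$ in place of $-\frac1{48\pi^2}$.
Example~\ref{ex_landau} rules this out.
In the full trace of the squared potential, $\tr_\HH(\Omega^\HH\Omega^\HH)$ is given the factor $1$ there, and the correct factor is $-2$.
\smallskip

\noindent
c) The three topological terms have the numerical factors $\frac{11}{1440}$, $-\frac1{96}$ and $\frac1{64\pi^2}$ in \cite{PS}.
This is a matter of normalisation.
They agree with ours if the symbols $\chi(M)$, $p_1(M)$ and $\hs\Omega^\HH$ there are read as our $4\chi(M)$, $-2p_1(M)$ and $2\,\hs\Omega^\HH$.
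These readings match the integral formulas in \cite[App.~B]{PS} and the index expression for $\hs$ in \cite[App.~A.2]{PS}.
\end{rem}

\begin{rem}
The Holst action is contained in $a_2$.
Hence the value $-\rk(\HH)/\tr_\HH(\gamma)$ which \cite{PS} finds for the Barbero-Immirzi parameter when $\tr_\HH(\gamma)\neq0$ is not affected by the corrections.
\end{rem}

\appendix

\section{The Curvature of the Half-Spinor Bundles}\label{app_curv}

\begin{lemma}\label{lem_curv}
Let $X$ be a vector field, $f=dX$ and $\rho=R^g+12\dv X-24|X|^2$.
Let $\Omega$ be the curvature of the connection $\nabla^g_i+e_i\wedge X$ on $\Sigma^\sigma$.
Then the function
\[
\tfrac1{12}\rho^2+\tr_{\Sigma^\sigma}(\Omega\Omega-\sigma\,\hs\Omega\Omega)+4\,(ff-\sigma\,\hs ff)
\]
has at every point the same value as for $X=0$.
\end{lemma}
\begin{proof}
Fix a point and choose the frame such that $X=|X|e_4$ at this point.
Define real $3\times3$ matrices $m$ and $m^g$ by $\Omega_r=\sum_sm_{rs}\tau_s$ and $\Omega^g_r=\sum_sm^g_{rs}\tau_s$.
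By \eqref{eq_classical} and \eqref{eq_two_forms} we have $\sum m^g_{rs}\tau_r\tau_s=\frac14R^g$.
This says that $m^g$ is symmetric with trace $-\frac14R^g$.
We denote its tracefree part by $w$.

With $B_i=e_i\wedge X$ one has
\[
\Omega_{ij}=\Omega^g_{ij}+\nabla^g_iB_j-\nabla^g_jB_i+[B_i,B_j].
\]
We compute $\Omega_3=\Omega_{12}+\sigma\Omega_{43}$.
At our point $B_4=0$ and $B_a=-\sigma|X|\tau_a$, so the commutators contribute $2|X|^2\tau_3$.
With $x_{ik}=\langle\nabla^g_iX,e_k\rangle$ we have $\nabla^g_iB_j=\sum_{k\ne j}x_{ik}e_je_k$, and the four derivative terms are
\[
\begin{array}{rcrrr}
\nabla^g_1B_2&=&x_{13}\tau_1&{}-\sigma x_{14}\tau_2&{}-x_{11}\tau_3,\\[2pt]
-\nabla^g_2B_1&=&\sigma x_{24}\tau_1&{}+x_{23}\tau_2&{}-x_{22}\tau_3,\\[2pt]
-\sigma\nabla^g_3B_4&=&-x_{31}\tau_1&{}-x_{32}\tau_2&{}-x_{33}\tau_3,\\[2pt]
\sigma\nabla^g_4B_3&=&-\sigma x_{42}\tau_1&{}+\sigma x_{41}\tau_2&{}-x_{44}\tau_3.
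\end{array}
\]
Since $f_{ij}=x_{ij}-x_{ji}$, adding up gives
\[
\Omega_3=\Omega^g_3-f_2\tau_1+f_1\tau_2-\big(\dv X-2|X|^2\big)\tau_3 .
\]
Permuting $1,2,3$ cyclically we obtain
\begin{equation}\label{eq_matrix}
m=w-\frac{\rho}{12}\,I_3+\begin{pmatrix}0&-f_3&f_2\\ f_3&0&-f_1\\ -f_2&f_1&0\end{pmatrix}.
\end{equation}
The three summands are mutually orthogonal.
Using \eqref{eq_two_forms} for $\Omega$ and for $f$ we conclude
\[
\tr_{\Sigma^\sigma}(\Omega\Omega-\sigma\,\hs\Omega\Omega)=-4\sum_{r,s}m_{rs}^2
=-4\sum_{r,s}w_{rs}^2-\tfrac1{12}\rho^2-4\,(ff-\sigma\,\hs ff).
\]
So the function in the lemma equals $-4\sum w_{rs}^2$.
The calculation for $X=0$ in the same frame gives the same value.
\end{proof}

\begin{rem}\label{rem_holst}
Take $X=X_\sigma$ and let $\widetilde{\riem}$ be the curvature tensor of $\widetilde\nabla$.
Then $\sum_a\tau_a\Omega_a=\frac18\sum\widetilde{\riem}_{ijkl}e_ie_je_ke_l$.
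By \eqref{eq_matrix} the trace of this identity over $\Sigma^\sigma$ yields
\[
\rho_\sigma\,\omega=\sum\widetilde{\riem}_{ijji}\,\omega+\tfrac\sigma2\sum\widetilde{\riem}_{ijkl}\,e_i\wedge e_j\wedge e_k\wedge e_l .
\]
Comparing with \eqref{eq_rho} for both signs shows that $\widetilde R$ in \eqref{eq_RC} is the scalar curvature of $\widetilde\nabla$, and that $\widetilde C_H$ is its Holst form $\frac12\sum\widetilde{\riem}_{ijkl}\,e_i\wedge e_j\wedge e_k\wedge e_l$.
\end{rem}

\section{Two Examples on the Flat Torus}\label{app_ex}
Let $M=\R^4/\Z^4$ with the trivial spin structure, let $\HH$ be a line bundle, and take $\gamma=1$ and $\Phi=0$.
In both examples the three topological terms vanish, so their normalisation plays no role.
We read off $a_4$ from the spectrum, without using Theorem~\ref{thm_gilkey}.

\begin{ex}\label{ex_torsion}
Let $\HH$ be trivial with the trivial connection, let $V$ be a constant unit vector field, and let $T=-\hs V$.
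Then $T$ acts as $V\omega$, so $D_\HH=D^g$ on $\Sigma^+$ by \eqref{eq_D}.
Thus $H^+$ is the flat Laplacian on $\Sigma^+$.
Its heat trace is $2(4\pi t)^{-2}+O(t^\infty)$, and $a_4(H^+)=0$ in accordance with Proposition~\ref{prop_main}.
On the other hand $\widetilde R=-108$ and $\widetilde C_H=108\,\omega$, so the formula in \cite{PS} gives $-\frac{81}{8\pi^2}$.
\end{ex}

\begin{ex}\label{ex_landau}
Let $\nabla=\nabla^g$, and let $\HH$ be the pull-back of a line bundle over the first factor $\R^2/\Z^2$ with constant curvature $\Omega^\HH_{12}=-2\pi i$.
On that factor the connection Laplacian has the simple eigenvalues $2\pi(2k+1)$, $k\ge0$, the Landau levels.
By \eqref{eq_classical} we have $H^+=\Delta^g+e_1e_2\Omega^\HH_{12}$, and the last term has the eigenvalues $\pm2\pi$ on $\Sigma^+$.
Hence
\[
\Tr\big(e^{-tH^+}\big)=\frac{\coth(2\pi t)}{4\pi t}+O(t^\infty)=\frac1{8\pi^2t^2}+\frac16+O(t^2).
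\]
As $\Omega^\HH\Omega^\HH=-8\pi^2$, Proposition~\ref{prop_main} gives $a_4(H^+)=\frac16$ as well.
The formula in \cite{PS} gives $-\frac5{24}$.
\end{ex}

\end{document}
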